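\documentclass[oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}_q}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\SV}{\mathrm{SV}_0}
\newcommand{\ve}{\varepsilon}
\newcommand{\da}{\downarrow}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\bX}{\bm{X}}
\newcommand{\hX}{\widehat{\bm{X}}}
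\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}

\title[A short proof of the small-time Wasserstein rates]{A short proof of the
Wasserstein rates in the small-time stable domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c bounded, from above and below,
the Wasserstein distance between a rescaled L\'evy process in $\R^d$ and its
small-time stable limit. We give a short, self-contained proof of their theorems
for the domains of normal and non-normal attraction, under weaker assumptions.
The upper bounds come from an elementary moment inequality for the difference of
the coupled processes. In the normal case this difference is one fixed process
of finite variation. In the non-normal case its jumps, divided by the claimed
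rate, are dominated uniformly in the scaling parameter. Both lower bounds follow
from subadditivity in time.
\end{abstract}

\maketitle

\section{Introduction}

If a L\'evy process is observed on a shrinking time interval and rescaled in
space, then any non-trivial limit is a stable process (see~\cite{Ivanovs}). The
speed of this convergence measures the error made by using the limit in place of
the process, as one does when studying discretisation. Gonz\'alez C\'azares,
Kramer-Bang and Mijatovi\'c~\cite{GKM} quantified it in the $L^q$-Wasserstein
distance on path space and found a dichotomy. Under second-order conditions on
the L\'evy measure, the rate is a power of time in the domain of normal
attraction and a slowly varying function in the domain of non-normal attraction.

The purpose of this paper is to give a much shorter proof of the two theorems
that express this dichotomy, \cite[Thms~2.2 \&~2.5]{GKM}, including both their
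upper and their lower bounds. No result of~\cite{GKM} is used. Apart from
textbook probability, we quote only the uniform convergence theorem and Potter's
bounds for slowly varying functions.

\subsection{Summary of the results}

Let $\bX^t=(\bX_{st}/g(t))_{s\in[0,1]}$ converge weakly to an $\alpha$-stable
process $\bZ$ as $t\da0$, where $g(t)=t^{1/\alpha}G(t)$ and $G$ is slowly
varying. Table~\ref{tab} lists the bounds, with $\lesssim$ denoting an
inequality up to a constant factor for small $t$. In the second row, $\ve$ is
any slowly varying function that tends to $0$ and dominates $|G(2t)/G(t)-1|$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}\hline
Attraction & Bounds for $\alpha\in(0,2)\setminus\{1\}$ and
$q\in(0,1]\cap(0,\alpha)$\\ \hline
normal & $t^{1-q/\alpha}\lesssim\W(\bX^t,\bZ)\lesssim
t^{1-q/\alpha}\1_{\{\alpha<1\}}+t^{q(1-1/\alpha)}\1_{\{\alpha>1\}}$\\ \hline
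non-normal & $|G(2t)/G(t)-1|\lesssim\max\{\W(\bX^t,\bZ),\W(\bX^{2t},\bZ)\}
\lesssim\ve(t)^q$\\ \hline
\end{tabular}
\smallskip
\caption{The bounds of Theorems~\ref{thm:normal} and~\ref{thm:nonnormal}.}
\label{tab}
\end{table}

\subsection{A heuristic account of the proofs}

We couple the processes once, before rescaling, so that the pair is a L\'evy
process in $\R^{2d}$. The error is then a L\'evy process as well, and its size
can be read off from its own L\'evy measure.

In the normal case we cancel the jumps that $\bX$ and $\bZ$ can share. What
remains has finite variation and does not depend on $t$, so it is bounded by the
sum of the sizes of its jumps. Even for $\alpha>1$, no martingale estimate is
needed.

In the non-normal case we match jumps of equal rank in each direction, and we
divide the error by $\ve(t)$. The jumps of the quotient lie below one function,
the same for all small $t$, which is as close as we like to the power describing
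the jumps of $\bZ$. The quotient is therefore bounded in $L^q$, and no integral
depending on $t$ has to be evaluated. The pair is centred in the same way as
$\bZ$. Since this centring passes to linear combinations, there are no
compensators to compare.

For the lower bounds, adding $n$ independent copies of a coupling at time $t$
gives a coupling at time $nt$ with at most $n$ times the cost. We take $n$ of
order $1/t$ in the normal case and $n=2$ in the non-normal case.

\subsection{Comparison with the literature}

The closest work is~\cite{GKM}. The two ways of matching jumps described above
are its thinning and comonotonic couplings, the latter built on LePage's
representation~\cite{LePage,Rosinski}. Our contribution is their analysis.
In~\cite{GKM}, each process is split into small jumps, large jumps and a drift.
For each coupling the three pairs of components are compared separately, with
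several cases according to the parameters
\cite[Props~3.1--3.4, Thms~4.3 \&~4.7, Lems~4.9--4.12]{GKM}. The argument also
uses a time-dependent cutoff, a moment bound involving the Blumenthal--Getoor
index, a characterisation of the domain of attraction and the Toscani--Fourier
distance. We need none of these four tools. Gonz\'alez C\'azares and
Kramer-Bang~\cite{GK} later extended both couplings to stochastic differential
equations, where they prove tightness of the error divided by the rate.

Our ingredients are classical. Coupling L\'evy processes through their L\'evy
measures appears in~\cite{Kolokoltsov,GHKK}, and the optimal such coupling for
the quadratic cost is studied in~\cite{KangLim}. Lemma~\ref{lem:moment} is a
standard estimate; see~\cite{MarcusRosinski} for two-sided $L^1$ bounds of this
kind. The dyadic chaining in Lemma~\ref{lem:envelope} is a familiar device of de
Haan theory~\cite[Ch.~3]{BGT}. Subadditivity of Wasserstein distances under
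convolution is well known (see, e.g.,~\cite{MariucciReiss}), and
Proposition~\ref{prop:lower-normal} combines it with the argument of Fekete's
lemma. The lower bound in the non-normal case already has a short proof
in~\cite[Prop.~5.1]{GKM}, following B\"orgers and Greengard~\cite{BG}. We keep
that argument and include it for completeness.

\subsection{Organisation of the article}

Section~\ref{sec:results} states the assumptions and results, and
Section~\ref{sec:tools} contains two general lemmas. The upper and lower bounds
are derived in Sections~\ref{sec:upper} and~\ref{sec:lower}, and assembled in
Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} comments on the scope of
the method.

\section{Assumptions and main results}\label{sec:results}

For $q\in(0,1]$ and random vectors $\bm\xi,\bm\zeta$ in $\R^d$, let
$\W(\bm\xi,\bm\zeta)$ be the infimum of $\E|\bm\xi-\bm\zeta|^q$ over all
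couplings, where $|\cdot|$ is the Euclidean norm. For processes, replace
$|\cdot|$ by the supremum norm on $[0,1]$. In both cases $\W$ is a metric on
laws, possibly infinite, and $\W(c\bm\xi,c\bm\zeta)=c^q\W(\bm\xi,\bm\zeta)$ for
$c>0$.

We write $\ell\in\SV$ if $\ell$ is measurable, positive near $0$ and
$\ell(ct)/\ell(t)\to1$ as $t\da0$ for every $c>0$. The convergence is then
uniform for $c$ in compact subsets of $(0,\infty)$~\cite[Thm~1.2.1]{BGT}.
Potter's bounds~\cite[Thm~1.5.6]{BGT} state that for every $\eta>0$ there is
$s_0>0$ with
\begin{equation}\label{eq:potter}
\ell(s)\le2\ell(t)\lambda(s/t)^\eta\quad\text{for }s,t\in(0,s_0],
\qquad\text{where }\lambda(x)\coloneqq\max\{x,1/x\}.
\end{equation}
In particular, $t^\eta/\ell(t)\to0$ and $t^\eta\ell(t)\to0$ as $t\da0$ for
every $\eta>0$.

Let $\bZ$ be a nonzero L\'evy process in $\R^d$ that is $\alpha$-stable for some
$\alpha\in(0,2]$, meaning that $(\bZ_{st}/t^{1/\alpha})_{s\ge0}\eqd\bZ$ for all
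$t>0$. A L\'evy process $\bX$ is in the \emph{domain of attraction} of $\bZ$ if
\[
\bX^t\coloneqq(\bX_{st}/g(t))_{s\ge0}\xrightarrow{d}\bZ\quad\text{as }t\da0,
\qquad\text{where }g(t)=t^{1/\alpha}G(t)\text{ and }G\in\SV.
\]
The attraction is \emph{normal} if $G$ has a limit in $(0,\infty)$ at $0$, and
\emph{non-normal} otherwise. We denote the L\'evy measure of a process $\bY$ by
$\nu_{\bY}$ and recall that $\E|\bY_1|^q<\infty$ if and only if
$\int_{|\bw|>1}|\bw|^q\nu_{\bY}(\D\bw)<\infty$~\cite[Thm~25.3]{Sato}. Throughout,
we fix $q\in(0,1]\cap(0,\alpha)$, so that $\E|\bZ_1|^q<\infty$.

Suppose that $\alpha\notin\{1,2\}$. We call a L\'evy process \emph{centred} if it
has no Gaussian component and is the absolutely convergent sum of its jumps (when
$\alpha<1$) or has zero mean (when $\alpha>1$). By~\cite[Thms~14.3 \&~14.7]{Sato},
$\bZ$ is centred and
\[
\nu_{\bZ}(A)=c_\alpha\int_{\Sp}\int_0^\infty\1_A(x\bv)x^{-\alpha-1}\D x\,
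\sigma(\D\bv)
\]
for a constant $c_\alpha>0$ and a probability measure $\sigma$ on the unit
sphere $\Sp$. We set $k\coloneqq(c_\alpha/\alpha)^{1/\alpha}$ and
\[
(\theta,\theta')\coloneqq
\begin{cases}(q,1),&\alpha<1,\\(1,2),&\alpha>1,\end{cases}
\qquad\text{so that}\quad\theta<\alpha<\theta'.
\]

\subsection{Heavy-tailed stable domain of normal attraction}

As in~\cite{GKM}, the normalising function in this case is $g(t)=t^{1/\alpha}$.
The following is Assumption~(T) of~\cite{GKM}, with $f$ in place of
$c^{-1}f_{\bS}$.

\begin{assumption*}[T]
The process $\bX$ has no Gaussian component and
$\nu_{\bX}=f\nu_{\bZ}+\nu^{\mathrm d}$, where $\nu^{\mathrm d}$ is a finite
measure and the measurable function $f\ge0$ satisfies
$|f(\bw)-1|\le K(1\wedge|\bw|^p)$ for some $K,p>0$ and all $\bw\ne\bm0$.
\end{assumption*}

\begin{theorem}\label{thm:normal}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $\bX$ be in the domain of attraction
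of $\bZ$ with $g(t)=t^{1/\alpha}$.

\noindent{\normalfont(a)} If Assumption~{\normalfont(T)} holds with
$p>\alpha-\theta$ and $\E|\bX_1|^q<\infty$, then, as $t\da0$,
\[
\W(\bX^t,\bZ)=
\begin{cases}\Oh(t^{1-q/\alpha}),&\alpha<1,\\
\Oh(t^{q(1-1/\alpha)}),&\alpha>1.\end{cases}
\]
{\normalfont(b)} If $\bX$ and $\bZ$ differ in law, then there is $C_q>0$ such
that, for all sufficiently small $t>0$,
\[
\W(\bX^t,\bZ)\ge\W(\bX^t_1,\bZ_1)\ge C_qt^{1-q/\alpha}.
\]
\end{theorem}

\begin{remark}
Since $\alpha-\theta<1$, Theorem~\ref{thm:normal}
contains~\cite[Thm~2.2]{GKM}, which assumes $p\ge\max\{1,2(\alpha-1)\}$. The
proof of part~(b) applies to any normalising function with $G(t)\to1$, and
permits any $C_q<\sup_{T>0}\W(\bX_T,\bZ_T)/T$.
\end{remark}

\subsection{Stable domain of non-normal attraction}

The next condition is Assumption~(C) of~\cite{GKM}. There, $r(s,\bv)$ is written
$\rho_{\bX}^{\mathsf c\leftarrow}(1/s,\bv)$.

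\begin{assumption*}[C]
The process $\bX$ has no Gaussian component and
$\nu_{\bX}=\nu^{\mathrm c}+\nu^{\mathrm d}$, where $\nu^{\mathrm d}$ is a finite
measure,
\[
\nu^{\mathrm c}(A)=\int_{\Sp}\int_0^\infty\1_A(x\bv)\rho(\D x,\bv)\sigma(\D\bv)
\quad\text{and}\quad
\rho([x,\infty),\bv)=k^\alpha(1+h(x,\bv))H(x)^\alpha x^{-\alpha}.
\]
Here $h$ is measurable and $H\in\SV$ is positive and monotone on $(0,\infty)$.
The normalisation is given by
\[
G(s)=\int_{\Sp}H(r(s,\bv))\sigma(\D\bv),\qquad\text{where}\quad
r(s,\bv)\coloneqq\inf\{x>0:\rho([x,\infty),\bv)\le1/s\}.
\]
For some $K,p,\delta>0$ and all $x,s>0$ and $\bv\in\Sp$, we have
\[
|h(x,\bv)|\le K(1\wedge x^p)\qquad\text{and}\qquad
|H(r(s,\bv))/G(s)-1|\le K(1\wedge s^\delta).
\]
\end{assumption*}

The tail $\rho([x,\infty),\bv)$ decreases from $\infty$ to $0$, so $r(s,\bv)$ is
positive, finite and non-decreasing in $s$. Hence $G$ is monotone under~(C). Our
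last condition concerns only the doubling ratio $a(t)\coloneqq G(2t)/G(t)$.

\begin{assumption*}[D]
There is $\ve\in\SV$ such that $\ve(t)\to0$ and $|a(t)-1|=\Oh(\ve(t))$ as
$t\da0$.
\end{assumption*}

\begin{theorem}\label{thm:nonnormal}
Let $\bX$ be in the domain of non-normal attraction of $\bZ$.

\noindent{\normalfont(a)} If $\alpha\in(0,2)\setminus\{1\}$,
Assumptions~{\normalfont(C)} and~{\normalfont(D)} hold and $\E|\bX_1|^q<\infty$,
then
\[
\W(\bX^t,\bZ)=\Oh(\ve(t)^q)\qquad\text{as }t\da0.
\]
{\normalfont(b)} For any $\alpha\in(0,2]$ and all sufficiently small $t>0$,
\[
\max\{\W(\bX^t_1,\bZ_1),\W(\bX^{2t}_1,\bZ_1)\}\ge|1-a(t)^q|\,\E|\bZ_1|^q/3.
\]
Furthermore, no non-decreasing function $\phi$ with
$\int_0^1\phi(t)t^{-1}\D t<\infty$ dominates $|1-a(t)^q|$ near $0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $\bX$ be in the domain of non-normal
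attraction of $\bZ$, satisfying Assumption~{\normalfont(C)} and
$\E|\bX_1|^q<\infty$. Suppose that $G$ is $C^1$ near $0$ and that
$t\mapsto t|G'(t)|$ is in $\SV$. Set $L(t)\coloneqq t|G'(t)|/G(t)$. Then
$\W(\bX^t,\bZ)=\Oh(L(t)^q)$ and, for all sufficiently small $t>0$,
\[
\max\{\W(\bX^t_1,\bZ_1),\W(\bX^{2t}_1,\bZ_1)\}
\ge\tfrac13q\log2\cdot\E|\bZ_1|^q\cdot L(t).
\]
\end{corollary}

\begin{remark}
In place of~(D), \cite[Thm~2.5]{GKM} assumes
$|G(t/x)/G(t)-1|\le G_1(x)G_2(t)$ for all $x>0$ and small $t$, with $G_1$ slowly
varying at $0$ and $\infty$, $G_2\in\SV$ and $G_2(t)\to0$. Taking $x=1/2$
gives~(D) with $\ve=G_2$. Thus Theorem~\ref{thm:nonnormal} contains that result,
and removes its restrictions $p\ne\alpha-1$ and
$q\notin\{\alpha/(p+1),\alpha/(\alpha\delta+1)\}$. Corollary~\ref{cor}
is~\cite[Cor.~2.6(a)]{GKM} without the global bound on ratios of $G'$ required
there.
\end{remark}

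\section{Two estimates for L\'evy processes}\label{sec:tools}

The first lemma is the only moment estimate in the paper.

\begin{lemma}\label{lem:moment}
Let $\bY$ be a L\'evy process with no Gaussian component and L\'evy measure
$\nu$, and let $t>0$.

\noindent{\normalfont(a)} If $\bY$ is the sum of its jumps, then, for every
$\kappa\ge0$,
\[
\E\sup_{s\le t}|\bY_s|^q\le\bigg(t\int_{|\bw|\le\kappa}|\bw|\,\nu(\D\bw)\bigg)^q
+t\int_{|\bw|>\kappa}|\bw|^q\nu(\D\bw).
\]
{\normalfont(b)} If $\bY$ has zero mean, then
\[
\E\sup_{s\le t}|\bY_s|\le2\bigg(t\int_{|\bw|\le1}|\bw|^2\nu(\D\bw)\bigg)^{1/2}
+2t\int_{|\bw|>1}|\bw|\,\nu(\D\bw).
\]
\end{lemma}

\begin{proof}
Recall that $\E\sum_{s\le t}\varphi(\Delta\bY_s)=t\int\varphi\,\D\nu$ for
measurable $\varphi\ge0$ with $\varphi(\bm0)=0$.

(a) By the subadditivity of $x\mapsto x^q$,
\[
\sup_{s\le t}|\bY_s|^q
\le\Big(\sum_{s\le t}|\Delta\bY_s|\1_{\{|\Delta\bY_s|\le\kappa\}}\Big)^q
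+\sum_{s\le t}|\Delta\bY_s|^q\1_{\{|\Delta\bY_s|>\kappa\}}.
\]
Take expectations and apply Jensen's inequality to the first term.

(b) The process $\bY$ is the compensated sum of its jumps of norm at most $1$
plus the compensated sum of the other jumps. Bound the former by Doob's $L^2$
inequality and the latter by its total variation.
\end{proof}

\begin{lemma}\label{lem:subadd}
{\normalfont(a)} For L\'evy processes $\bX,\bY$, $t>0$ and $n\in\N$, we have
$\W(\bX_{nt},\bY_{nt})\le n\W(\bX_t,\bY_t)$.

\noindent{\normalfont(b)} If random vectors $\bm\xi_j$ and $\bm\zeta_j$ converge
in law to $\bm\xi$ and $\bm\zeta$, then
$\liminf_j\W(\bm\xi_j,\bm\zeta_j)\ge\W(\bm\xi,\bm\zeta)$.
\end{lemma}

\begin{proof}
(a) Add $n$ independent copies of any coupling of $\bX_t$ and $\bY_t$, and use
the subadditivity of $|\cdot|^q$.

(b) Nearly optimal couplings of $\bm\xi_j$ and $\bm\zeta_j$ form a tight
sequence, and each subsequential limit is a coupling of $\bm\xi$ and $\bm\zeta$.
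Apply Fatou's lemma.
\end{proof}

\section{Upper bounds on the Wasserstein distance}\label{sec:upper}

In this section $\alpha\in(0,2)\setminus\{1\}$ and $\E|\bX_1|^q<\infty$. Two
L\'evy processes with the same L\'evy measure and no Gaussian component agree in
law up to a linear drift. We prove the bounds for
\[
\hX_s\coloneqq\bX_s-\bb s,\qquad\hX{}^t\coloneqq(\hX_{st}/g(t))_{s\ge0},
\]
where $\bb\in\R^d$ is a suitable vector that does not depend on $t$. The drift
$\bb$ is restored in Section~\ref{sec:proofs}.

\subsection{Domain of normal attraction: cancelling the common jumps}

\begin{proposition}\label{prop:upper-normal}
Let $g(t)=t^{1/\alpha}$ and let Assumption~{\normalfont(T)} hold with
$p>\alpha-\theta$. Then $\W(\hX{}^t,\bZ)=\Oh(t^{q/\theta-q/\alpha})$ for some
$\bb\in\R^d$.
\end{proposition}

\begin{proof}
Write $\nu_{\bX}=\nu_0+\nu_+$ and $\nu_{\bZ}=\nu_0+\nu_-$, where
\[
\nu_0\coloneqq(f\wedge1)\nu_{\bZ},\qquad
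\nu_+\coloneqq(f-1)^+\nu_{\bZ}+\nu^{\mathrm d},\qquad
\nu_-\coloneqq(1-f)^+\nu_{\bZ}.
\]
The measure $\nu_++\nu_-$ integrates $|\bw|^\theta$ on $\{|\bw|\le1\}$ because
$p+\theta>\alpha$. It integrates $|\bw|^q$ on $\{|\bw|>1\}$ because $\nu_{\bX}$
and $\nu_{\bZ}$ do. As $\theta\le1$, there are independent L\'evy processes
$\bR^\pm$, equal to the sums of their jumps, with L\'evy measures $\nu_\pm$. Let
$\bS$ be independent of them, with no Gaussian component, L\'evy measure $\nu_0$
and drift chosen so that $\bS+\bR^-\eqd\bZ$. Then $\bS+\bR^+\eqd\hX$ for some
$\bb$, and the scaling property of $\bZ$ gives
\[
\W(\hX{}^t,\bZ)\le t^{-q/\alpha}\,\E\sup_{s\le t}|\bR^+_s-\bR^-_s|^q.
\]
By Lemma~\ref{lem:moment}(a), the expectation is $\Oh(t)$ if $\alpha<1$ (take
$\kappa=0$) and $\Oh(t^q)$ if $\alpha>1$ (take $\kappa=1$).
\end{proof}

\subsection{Domain of non-normal attraction: dominating the error}

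Define the slowly varying function $F\coloneqq G\ve$. The next lemma compares a
jump of $\bX$ with the jump of $G(t)\bZ$ of the same rank and direction.

\begin{lemma}\label{lem:envelope}
Let Assumptions~{\normalfont(C)} and~{\normalfont(D)} hold and let $\eta>0$.
There exist $s_0,C>0$ such that, for all sufficiently small $t>0$, all $s>0$ and
all $\bv\in\Sp$,
\begin{equation}\label{eq:envelope}
\big|r(s,\bv)\1_{\{s\le s_0\}}-ks^{1/\alpha}G(t)\big|
\le CF(t)s^{1/\alpha}\lambda(s/t)^\eta.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: comparing $r(s,\bv)$ with $ks^{1/\alpha}G(s)$.} All estimates
in this step hold as $s\da0$, uniformly in $\bv$. Put $r=r(s,\bv)$. By
definition, $\rho((r,\infty),\bv)\le1/s\le\rho([r,\infty),\bv)$, which yields
\begin{equation}\label{eq:sandwich}
(1-Kr^p)H(r+)^\alpha\le\frac{r^\alpha}{k^\alpha s}
\le\big(1+K(1\wedge r^p)\big)H(r)^\alpha,
\end{equation}
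where $H(r+)$ is the right limit. Since $H(r)=G(s)(1+\Oh(s^\delta))$, the second
inequality gives $r=\Oh(g(s))$. Thus $r^p$, like $s^\delta$, is $\Oh(\ve(s))$.

Next, $H(r+)$ lies between $H(r)$ and $H(2r)$, so $H(r+)\sim H(r)$,
and~\eqref{eq:sandwich} gives $r(s,\bv)\sim kg(s)$. In particular, $r(2s,\bv)>r$
for small $s$, so $H(r+)$ lies between $H(r)$ and $H(r(2s,\bv))$. By~(C)
and~(D), both of these equal $G(s)(1+\Oh(\ve(s)))$. (This paragraph is needed
only because $H$ may be discontinuous.) Returning to~\eqref{eq:sandwich}, we
obtain $r=kg(s)(1+\Oh(\ve(s)))$.

Together with~(D), this shows that for some $C_0,s_0>0$ and all $s\le s_0$ and
$\bv\in\Sp$,
\begin{equation}\label{eq:local}
|r(s,\bv)-ks^{1/\alpha}G(s)|\le C_0s^{1/\alpha}F(s)
\qquad\text{and}\qquad|G(2s)-G(s)|\le C_0F(s).
\end{equation}
Decrease $s_0$ so that~\eqref{eq:potter} holds for $F$ with exponent $\eta/2$.

\underline{Step 2: replacing $G(s)$ by $G(t)$.} Let $s,t\le s_0$ and
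$\lambda=\lambda(s/t)$. On the closed interval between $s$ and $t$ we have
$F\le2F(t)\lambda^{\eta/2}$. This interval is covered by at most
$1+\log_2\lambda$ consecutive intervals $[u,2u]$, each with $u$ inside it. Since
$G$ is monotone, the second bound in~\eqref{eq:local} gives
\[
|G(s)-G(t)|\le2C_0(1+\log_2\lambda)\lambda^{\eta/2}F(t).
\]
Combined with the first bound in~\eqref{eq:local}, this
proves~\eqref{eq:envelope} for $s\le s_0$.

For $s>s_0$, the left side of~\eqref{eq:envelope} equals
$ks^{1/\alpha}F(t)/\ve(t)$. For small $t$ we have
$1/\ve(t)\le(s_0/t)^\eta\le\lambda(s/t)^\eta$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop:upper-nonnormal}
Let Assumptions~{\normalfont(C)} and~{\normalfont(D)} hold. Then
$\W(\hX{}^t,\bZ)=\Oh(\ve(t)^q)$ for some $\bb\in\R^d$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $\theta(1/\alpha+\eta)<1<\theta'(1/\alpha-\eta)$ and take $s_0$
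from Lemma~\ref{lem:envelope}. Let $m(\D s,\D\bv)\coloneqq s^{-2}\D s\,
\sigma(\D\bv)$ on $(0,\infty)\times\Sp$. We have $r(s,\bv)>x$ if and only if
$s>1/\rho((x,\infty),\bv)$. Hence $\nu^{\mathrm c}$ is the image of $m$ under
$(s,\bv)\mapsto r(s,\bv)\bv$. Similarly, $\nu_{\bZ}$ is its image under
$(s,\bv)\mapsto ks^{1/\alpha}\bv$.

Let $(\bS,\bZ)$ be the centred L\'evy process in $\R^{2d}$ whose L\'evy measure
is the image of $m$ under
\[
(s,\bv)\mapsto\big(r(s,\bv)\1_{\{s\le s_0\}}\bv,\ ks^{1/\alpha}\bv\big).
\]
Centring is possible because, by~\eqref{eq:envelope} at one fixed $t$, the first
coordinate is at most a multiple of $s^{1/\alpha-\eta}\1_{\{s\le s_0\}}$. So the
jumps of $\bS$ are bounded, and are summable if $\alpha<1$. The second component
is centred with L\'evy measure $\nu_{\bZ}$, so it has the required law.

Write $\bS^t=(\bS_{ut}/g(t))_{u\ge0}$ and consider the normalised error
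\[
\bY_u\coloneqq\frac{\bS^t_u-\bZ_{ut}/t^{1/\alpha}}{\ve(t)}
=\frac{\bS_{ut}-G(t)\bZ_{ut}}{t^{1/\alpha}F(t)},\qquad u\ge0.
\]
This is a centred L\'evy process. Away from the origin, its L\'evy measure is the
image of $tm$ under
\[
(s,\bv)\mapsto\frac{r(s,\bv)\1_{\{s\le s_0\}}-ks^{1/\alpha}G(t)}
{t^{1/\alpha}F(t)}\,\bv.
\]
The substitution $s=tx$ turns $tm$ into $m$, and by~\eqref{eq:envelope} the
vector above has norm at most $Cx^{1/\alpha}\lambda(x)^\eta$. Therefore
\[
\int\big(|\bw|^\theta\wedge|\bw|^{\theta'}\big)\nu_{\bY}(\D\bw)
\le C^{\theta'}\int_0^1x^{\theta'(1/\alpha-\eta)-2}\D x
+C^\theta\int_1^\infty x^{\theta(1/\alpha+\eta)-2}\D x.
\]
The right side is finite and does not depend on $t$. Thus
$\E\sup_{u\le1}|\bY_u|^q$ is bounded as $t\da0$, by Lemma~\ref{lem:moment}(a) with
$\kappa=1$ if $\alpha<1$, and by Lemma~\ref{lem:moment}(b) and Jensen's
inequality if $\alpha>1$. Hence $\W(\bS^t,\bZ)=\Oh(\ve(t)^q)$.

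Finally, $\nu_{\bX}=\nu_{\bS}+\nu'$, where the measure $\nu'$ has mass at most
$\nu^{\mathrm d}(\R^d)+1/s_0$ and, as $\nu'\le\nu_{\bX}$, a finite $q$-th moment.
Let $\bR$ be an independent compound Poisson process with L\'evy measure $\nu'$.
Then $\bS+\bR\eqd\hX$ for some $\bb$, and Lemma~\ref{lem:moment}(a) with
$\kappa=0$ gives
\[
\W(\hX{}^t,\bS^t)\le g(t)^{-q}\,\E\sup_{s\le t}|\bR_s|^q
=\Oh\big(t^{1-q/\alpha}G(t)^{-q}\big)=\Oh(\ve(t)^q).\qedhere
\]
\end{proof}

\section{Lower bounds on the Wasserstein distance}\label{sec:lower}

Here $\bX$ is any L\'evy process, $\alpha\in(0,2]$ and
$w(t)\coloneqq\W(\bX^t_1,\bZ_1)$.

\subsection{Domain of normal attraction}

\begin{proposition}\label{prop:lower-normal}
If $G(t)\to1$, then $\liminf_{t\da0}t^{q/\alpha-1}w(t)\ge\W(\bX_T,\bZ_T)/T$ for
every $T>0$.
\end{proposition}

\begin{proof}
Let $t\le T$ and $n=\lfloor T/t\rfloor$. By scaling and
Lemma~\ref{lem:subadd}(a),
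\[
g(t)^qw(t)=\W(\bX_t,G(t)\bZ_t)\ge\frac tT\,\W(\bX_{nt},G(t)\bZ_{nt}).
\]
As $t\da0$, the vectors $\bX_{nt}$ and $G(t)\bZ_{nt}$ converge in law to $\bX_T$
and $\bZ_T$. Apply Lemma~\ref{lem:subadd}(b).
\end{proof}

\subsection{Domain of non-normal attraction}

\begin{proposition}\label{prop:lower-nonnormal}
We have $|1-a(t)^q|\,\E|\bZ_1|^q\le2^{1-q/\alpha}w(t)+a(t)^qw(2t)$.
\end{proposition}

\begin{proof}
Put $a=a(t)$. Since $a\bX^{2t}_1=2^{-1/\alpha}\bX^t_2$ and
$\bZ_1\eqd2^{-1/\alpha}\bZ_2$, Lemma~\ref{lem:subadd}(a) with $n=2$ gives
$\W(\bZ_1,a\bX^{2t}_1)\le2^{1-q/\alpha}w(t)$. Also,
$\W(a\bX^{2t}_1,a\bZ_1)=a^qw(2t)$. The triangle inequality now yields
\[
|1-a^q|\,\E|\bZ_1|^q=|\W(\bZ_1,\bm0)-\W(a\bZ_1,\bm0)|\le\W(\bZ_1,a\bZ_1)
\le2^{1-q/\alpha}w(t)+a^qw(2t).\qedhere
\]
\end{proof}

\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:normal}(a) and~\ref{thm:nonnormal}(a)]
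Propositions~\ref{prop:upper-normal} and~\ref{prop:upper-nonnormal} give the
claimed rates for $\hX{}^t$, and
\[
\W(\bX^t,\bZ)\le\W(\hX{}^t,\bZ)+\big(|\bb|\,t^{1-1/\alpha}/G(t)\big)^q.
\]
If $\alpha>1$, the last term is $\Oh(t^{q(1-1/\alpha)})$ in the first theorem and
$\Oh(\ve(t)^q)$ in the second. If $\alpha<1$, then $\bb=\bm0$. Indeed, $\bX^t_1$
converges in law by assumption and $\hX{}^t_1$ does so by the propositions. Their
difference $\bb\,t^{1-1/\alpha}/G(t)$ must therefore stay bounded, whereas
$t^{1-1/\alpha}/G(t)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}(b)]
The first inequality holds by definition. The law of a L\'evy process is
determined by its marginal at time $1$, so $\W(\bX_1,\bZ_1)>0$. Apply
Proposition~\ref{prop:lower-normal} with $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}(b)]
The inequality follows from Proposition~\ref{prop:lower-nonnormal}, because
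\begin{equation}\label{eq:three}
2^{1-q/\alpha}+a(t)^q\to2^{1-q/\alpha}+1<3\qquad\text{as }t\da0.
\end{equation}
Suppose that a function $\phi$ as in the statement dominates $|1-a(t)^q|$ near
$0$. By monotonicity, $\sum_n\phi(2^{-n})<\infty$, so
$\sum_n|\log a(2^{-n})|<\infty$. Since
$\log a(2^{-n})=\log G(2^{1-n})-\log G(2^{-n})$, the sequence $G(2^{-n})$ has a
limit in $(0,\infty)$. By the uniform convergence theorem, $G(t)$ has the same
limit as $t\da0$. This contradicts non-normal attraction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $G$ is monotone, the uniform convergence theorem gives
\[
|G(2t)-G(t)|=\int_1^2tx\,|G'(tx)|\,\frac{\D x}{x}\sim t|G'(t)|\log2.
\]
Thus $|a(t)-1|\sim L(t)\log2$. In particular $L(t)\to0$, so~(D) holds with
$\ve=L$ and Theorem~\ref{thm:nonnormal}(a) gives the upper bound. Moreover,
$|1-a(t)^q|\sim qL(t)\log2$, so the lower bound follows from
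Proposition~\ref{prop:lower-nonnormal} and the strict inequality
in~\eqref{eq:three}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

As in~\cite{GKM}, the upper bounds exclude $\alpha=1$. In our argument the reason
is that the exponents $\theta<\alpha<\theta'$ must both lie in $(0,1]$ or both in
$[1,2]$ for one centring to suit jumps of all sizes.

For $q<1<\alpha$, a gap remains between the two bounds of
Theorem~\ref{thm:normal}. The proof of Proposition~\ref{prop:upper-normal} shows
when it can be closed by cancelling common jumps. If $p>\alpha-q$, then
$\kappa=0$ is admissible for $\alpha>1$ too. If in addition $\bb=\bm0$, we obtain
$\W(\bX^t,\bZ)=\Oh(t^{1-q/\alpha})$, which matches the lower bound.

We have not revisited the other results of~\cite{GKM}, such as the polynomial
rates for a Brownian limit~\cite[Thm~2.11]{GKM} or the rates of normal attraction
under~(C) or for small $p$~\cite[Prop.~2.8 \& Thm~4.3]{GKM}.

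\end{document}
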